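# Osculating Hypersurfaces of Every Degree and Complete Intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X^n\subset\mathbb{CP}^{n+a}$ be a variety whose singular locus has dimension $b$. We bound, independently of $\deg X$, the order of osculation at a general point that forces a hypersurface of degree $d$ to contain $X$.

Order $2d$, which is optimal, suffices when $n-b\ge(d+1)a$. For quadrics, order five suffices when $a\le\frac25(n-b)$, where Landsberg had the coefficient $\frac13$. If $X$ is smooth and $n\ge\max(a+2,a^2-a)$, order $4a\,d^{1+a/n}$ suffices in every degree, and the exponent is optimal.

We also show that, in Landsberg's range of codimension, the equations of $X$ of degree at most $1+\frac{n-b}{2a}$ define a complete intersection.

## §0. Introduction

**Equations and derivatives**

Let $X^n\subset\mathbb P^{n+a}$ be an irreducible complex variety with $a\ge1$. Put $b=\dim X_{sing}$, with $b=-1$ for smooth $X$. For a form $F$ and a smooth point $x$, write $\operatorname{ord}_xF$ for the order of vanishing of $F|_X$. The hypersurface $F=0$ *osculates to order $k$* at $x$ if $\operatorname{ord}_xF>k$.

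**Definition 0.1.** $M(d)$ is the largest value of $\operatorname{ord}_xF$, where $x\in X$ is general and $F$ is a form of degree $d$ not vanishing on $X$.

Thus $M(d)$ is the number of derivatives needed to recover the equations of degree $d$. Powers of a tangent hyperplane show that $M(d)\ge2d$ unless $X$ is linear. Our starting point is the following.

**Theorem** (Landsberg [L2], 6.26–6.29). *Let $X$ be nondegenerate, with $n-b\ge3a-1$.*

1. *A quadric osculating to order four at a general point is smooth there.*
2. *$M(2)\le5$.*
3. *If quadrics generate $I_X$, then $X$ is a complete intersection.*

Earlier he had proved that $M(1)\le2$ when $n-b\ge2a$ [L1].

Later work has concentrated on the third assertion, a case of Hartshorne's conjecture [H]. For smooth $X$ defined by quadrics, Ionescu and Russo [IR] proved it for $n\ge2a+1$ and listed the exceptions with $n=2a$. Watanabe [W] studied $n=2a-1$. A smooth variety defined scheme-theoretically in degree $d$ is a complete intersection if $n\ge(2d-1)a$, by Bertram, Ein and Lazarsfeld ([BEL], Corollary 3). For criteria involving $\deg X$, see [Fe] and its references.

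**Osculating hypersurfaces**

Our main theorem widens the range of the second assertion and extends it to all degrees. It makes no assumption on the ideal or the degree of $X$.

**Theorem 2.4.** *Let $d\ge1$.*

(a) *If $n-b>da$, then $M(d)\le 2d+\dfrac{a-1}{n-b-da}$.*

(b) *If $n-b\ge2a$, then $M(d)\le d+d^{\,1+a/(n-b-2a+1)}$.*

(c) *If $n-b>a$, then $M(d)\le d+(2a+b)\,d^{\,1+a/(n-b-a)}$.*

(d) *If $X$ is smooth and $n\ge\max(a+2,\,a^2-a)$, then $M(d)\le4a\,d^{\,1+a/n}$.*

By (a), the optimal order $2d$ suffices once $n-b\ge(d+1)a$. A quadric osculating to order $k\ge4$ contains $X$ once
$$n-b\ge 2a+\frac a{k-3}.$$
So order four suffices in Landsberg's range, apart from the boundary $n-b=3a-1$, where plane curves are counterexamples. Order five suffices for $n-b\ge\frac52a$.

By (b), $M(d)\le(2+\epsilon)d$ for all $d$ up to $(1+\epsilon)^{(n-b-2a+1)/a}$. The exponent in (d) cannot be lowered (2.6).

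**Complete intersections**

The other two assertions also extend to higher degree.

**Theorem 4.5.** *If $n-b\ge\max(3a-1,\,2(d-1)a)$, then the minimal generators of $I_X$ of degree at most $d$ have independent differentials at every smooth point of $X$.*

In this range $X$ is a complete intersection as soon as it lies on $a-1$ hypersurfaces of degree at most $d$ meeting properly along it (4.7). This weakens both hypotheses of [BEL]. For $a=2$ better bounds are known ([R], [EFG]). Together, the two theorems prove the conditions $(CI)^{2d}_d$ of [L2], 3.22, from hypotheses on $n,a,b$ alone (4.6), as was hoped for there.

Some natural statements remain out of reach. Hartshorne's conjecture would give 4.5 for all $d$ when $n-b\ge2a+2$, and for $d=2$ we do not widen Landsberg's range in assertion 1. We do not know whether $M(d)=2d$ holds exactly when $n-b$ exceeds a multiple of $a\log d$, nor whether (d) needs $n\ge a^2-a$.

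**Overview**

The proof of 2.4 rests on one principle:

*A hypersurface that osculates too well at a general point has high multiplicity along a large subvariety, and smoothness forbids this.*

In §1 we bound multiplicities by a variant of Pukhlikov's cone construction [Pu]; see [K] for its history and its extensions to complete intersections. In §2 we differentiate with respect to the point, following Ein, Küchle and Lazarsfeld [EKL]. The chain of base loci used there is borrowed from zero estimates such as [Ph].

In §3 we prove a higher order analogue of the rank restriction theorem of [L1], and in §4 we use it to produce equations. The use of lines of high contact together with the Chern classes of twisted normal bundles goes back to Ran [R]. For smooth hypersurfaces, the cones of such lines are studied in [BM].

**Notation.** Put $N=n+a$ and $V=\mathbb C^{N+1}$. A hat denotes an affine cone, and a point shares its name with a vector representing it. $I_d$ is the degree $d$ part of $I_X$, $h$ is the hyperplane class, and $\mathcal N$ is the normal bundle of $X_{sm}$. The empty set has dimension $-\infty$, except in the definition of $b$.

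$L$ always denotes a general linear space of codimension $b+1$, so that $X\cap L$ is smooth and lies in $X_{sm}$.

*Local equations* at $x\in X_{sm}$ are forms $F_1,\dots,F_a\in I_X$ with independent differentials at $x$. The scheme
$$B_k(x)=\{p\in\mathbb P^N:\ F_\mu(x+tp)\equiv0\bmod t^{k+1}\text{ for all }\mu\}$$
does not depend on their choice. It is a cone with vertex $x$, defined by $ka$ equations.

## §1. Two global restrictions

The second part of the next lemma is a form of Zak's theorem on tangencies ([Z], Chapter I).

**Lemma 1.1.**

1. *If $F\notin I_X$ has degree $d$, then $\{y\in X_{sm}:\operatorname{ord}_yF>d\}$ has dimension at most $a+b$.*
2. *Let $Z\subset P\subset\mathbb P^N$ be irreducible projective varieties with $\dim Z+\dim P\ge N$. If a linear form $F$ vanishes on the Zariski tangent space of $\hat P$ at each nonzero point of $\hat Z$, then $F$ vanishes on $P$.*

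*Proof.* If the first part fails, cutting by $L$ gives a projective variety $Z\subset X_{sm}$ of dimension at least $a$ along which $F$ has order greater than $d$. In that case put $P=X$.

In either part, suppose $y\in\hat P$ satisfies $F(y)\neq0$. Choose $z\in\hat Z$ and set $o=y-z$. The fiber over $o$ of the difference map $\hat P\times\hat Z\to V$ has dimension at least one at $(y,z)$. So it contains a closed irreducible affine curve $C$ through $(y,z)$. For $(y',z')\in C$ tending to infinity, the points $y'/|z'|$ and $z'/|z'|$ of $\hat P$ differ by $o/|z'|$. The second of them stays in the compact set of unit vectors of $\hat Z$.

In part 1, Taylor's theorem on $\hat X$ gives $|F(y')|=O(|z'|^d|z'|^{-d-1})$. The regular function $F(y')$ on $C$ tends to zero at infinity, so it is zero. This contradicts $F(y)\ne0$.

In part 2, pass to a convergent sequence of unit vectors. Then $o$ lies in the Zariski tangent space at the limit, so $F(y)=F(o)=0$, again a contradiction. ∎

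**Lemma 1.2.** *Let $Z\subset W\subset Y$ be irreducible projective varieties, where $Z$ is a component of the base locus on $Y$ of a system of forms of degree $d$. Suppose that at a general point of $Z$ both $W$ and $Y$ are smooth, and each member of the system has order at least $k$ on $W$. Then*
$$k^{\dim W-\dim Z}\deg Z\le d^{\dim Y-\dim Z}\deg Y.$$

*Proof.* Put $s=\dim Y-\dim Z$ and $c=\dim W-\dim Z$, and cut by a general linear space of codimension $\dim Z$. Each of the $\deg Z$ remaining points of $Z$ is an isolated common zero of $s$ general members of the system. In suitable local coordinates these members lie in the ideal
$$(y_1,\dots,y_{s-c})+(v_1,\dots,v_c)^k,$$
whose multiplicity is $k^c$. Each point therefore has intersection multiplicity at least $k^c$. The isolated points contribute at most $d^s\deg Y$ in total ([Fu], §12.3). ∎

## §2. The order of an osculating hypersurface

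Fix $d$, and put $M=M(d)$ and $r=n-a-b$. Let
$$\mathcal F_m(x)=\{F\in S^dV^*:\operatorname{ord}_xF\ge m\}.$$
These spaces form vector bundles over a dense open set $U\subset X_{sm}$, and equal $I_d$ there for $m>M$. Let $\alpha_m$ be the dimension of $\{dF(x):F\in\mathcal F_m(x)\}$ for general $x$. Then $\alpha_m\le a$ for $m\ge2$.

If $x\mapsto F_x$ is a local section of $\mathcal F_{m+1}$, then in local coordinates on $X$ we have $F_x(y)=g_x(y-x)+\cdots$, with $g_x$ homogeneous of degree $m+1$. Consequently:

**(2.1)** *The derivative of $F_x$ with respect to $x$ along $u$ lies in $\mathcal F_m(x)$, and its term of degree $m$ on $X$ is $-\partial_ug_x$.*

Let $\mathcal B_m\subset U\times\mathbb P^N$ be the family of base loci of the systems $\mathcal F_m(x)$. These sets increase with $m$, and $\mathcal B_1$ is the diagonal $\Delta$.

Consider an irreducible closed set $\mathcal Z$ with $\Delta\subset\mathcal Z\subset\mathcal B_m$. Write $z=\dim\mathcal Z-n$, and let $W\supset X$ be the closure of its image in $\mathbb P^N$.

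**Lemma 2.2.** *For general $(x,p)\in\mathcal Z$, every $F\in\mathcal F_{m+k}(x)$ has order at least $k+1$ on $W$ at $p$.*

*Proof.* By generic smoothness, $\mathcal Z\to W$ has a holomorphic section $q\mapsto(s(q),q)$ through $(x,p)$. Extend $F$ to a local section $F_{x'}$ of $\mathcal F_{m+k}$. By (2.1), its derivatives of order at most $k$ lie in $\mathcal F_m$. So the function $x'\mapsto F_{x'}(q)$ has order at least $k+1$ at $s(q)$. Hence $F(q)=O(|x-s(q)|^{k+1})=O(|q-p|^{k+1})$. ∎

**Proposition 2.3.** *If $1\le m\le M-d$, then*
$$\dim W-z\ge r\qquad\text{and}\qquad N-\dim W\ge\max(1,\alpha_{m+1}).$$
*In particular, for general $x$ the base locus of $\mathcal F_m(x)$ in $\mathbb P^N$ has codimension at least $r+\max(1,\alpha_{m+1})$ at $x$.*

*Proof.* Put $f=n+z-\dim W$. The fibers of $\mathcal Z\to W$ have dimension at least $f$ at every point, and in particular along $\Delta$. So $\mathcal Z\cap(U\times X)$ has a component $\mathcal Z'\supset\Delta$ of dimension at least $n+f$.

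Apply 2.2 to $\mathcal Z'$, with $x$ general and $F\in\mathcal F_M(x)\setminus I_d$. Then $F|_X$ has order greater than $d$ along a set of dimension at least $f$. By 1.1, $f\le a+b$, which is the first inequality.

Now apply 2.2 to $\mathcal Z$. A nonzero form of degree $d$ has order greater than $d$ on $W$ at $p$, so $W\ne\mathbb P^N$. Moreover $dF(p)$ is conormal to $W$ for each $F\in\mathcal F_{m+1}(x)$. The generic rank of $F\mapsto dF(p)$ on $\mathcal Z$ is at least its generic rank on $\Delta$, which is $\alpha_{m+1}$.

The last assertion follows because, for general $x$, every component of $\mathcal B_m$ through $(x,x)$ contains $\Delta$. ∎

**Theorem 2.4.** *The bounds* (a)–(d) *stated in §0 hold.*

*Proof.* We may assume $M>2d$. Let $x$ be general.

(a) Let $d+1\le m\le M-d$ and $F\in\mathcal F_m(x)$. Near $x$ write $F=\sum A_\mu F_\mu+R$, where the $F_\mu$ are local equations and $R$ has order at least $d+1$ on $V$.

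For $p\in B_{d-1}(x)$, the value $F(p)$ is the coefficient of $t^d$ in $F(x+tp)$, hence in $\sum A_\mu(x)F_\mu(x+tp)$. It therefore depends only on $dF(x)$. So $\mathcal F_m(x)$ imposes at most $\alpha_m$ equations on $B_{d-1}(x)$, and its base locus has codimension at most $(d-1)a+\alpha_m$ at $x$. By 2.3,
$$\alpha_m\ge(n-b-da)+\max(1,\alpha_{m+1}).$$
These $M-2d$ inequalities give $a\ge\alpha_{d+1}\ge(M-2d)(n-b-da)+1$.

(b) By 2.3, $x$ is an isolated base point of $\mathcal F_{M-d}(x)$ on a general linear space $Y\cong\mathbb P^{r+1}$ through $x$. The intersection $X\cap Y$ is smooth of dimension $r+1-a\ge1$ at $x$. Lemma 1.2 gives $(M-d)^{r+1-a}\le d^{r+1}$.

(c) Choose components $\mathcal Z_m$ of $\mathcal B_m$ with $\Delta=\mathcal Z_1\subset\dots\subset\mathcal Z_{M-d}$. By 2.3 each has $0\le z\le N-1-r$. So at most $N-r=2a+b$ of them are distinct.

Suppose $\mathcal Z_m=\dots=\mathcal Z_{m+k-1}=\mathcal Z$. Take $(x,p)\in\mathcal Z$ general, and let $Z$ be the component through $p$ of the fiber over $x$. It is a component of the base locus of $\mathcal F_{m+k-1}(x)$. By 2.2, the members of this system have order at least $k$ on $W$ along $Z$. With $c=\dim W-z\ge r$, Lemma 1.2 yields
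$$(k/d)^c\deg Z\le d^{\,N-\dim W}.\tag{2.5}$$
Thus $k\le d^{1+a/r}$, and summing over the distinct $\mathcal Z_m$ proves (c).

(d) We improve the bound on $k$. Here $r=n-a+1$, and the hypothesis implies $(a-1)/r\le a/n$ and $N\le2^r$.

If $z=0$ then $c=n$, and if $W\ne X$ then $N-\dim W\le a-1$. In both cases (2.5) gives $k\le d^{1+a/n}$.

Suppose $W=X$ and $z\ge1$, and put $\delta=\deg Z$. Since $n\ge a+2$, Barth's theorem [B] gives $K_X\equiv\kappa h$ for some $\kappa$. The variety $Z$ is a general member of a family covering $X$. In a resolved family, the corresponding fiber $\tilde Z$ has trivial normal bundle, so $K_{\tilde Z}-K_X|_{\tilde Z}$ is effective.

A general curve section of $\tilde Z$ is birational to a curve of degree $\delta$, so its genus satisfies $2g-2\le\delta(\delta-3)$. By adjunction $\kappa\le\delta-3$. Hence $c_1(\mathcal N)\equiv\gamma h$ with $\gamma=\kappa+N+1\le N\delta$.

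The self-intersection formula says $c_a(\mathcal N)=(\deg X)h^a$. As $\mathcal N$ is globally generated, $c_1^a-c_a$ has nonnegative degree, being a sum of Schur classes. Therefore $\deg X\le(N\delta)^a$. Combining (2.5) with Lemma 1.2 for $Y=X$,
$$(k/d)^c\le\frac{\min(d^a,\deg X)}\delta\le\frac{d^{a-1}(\deg X)^{1/a}}\delta\le Nd^{a-1}.$$
So $k\le2d^{1+a/n}$ in every case, and $M\le d+2(2a-1)d^{1+a/n}\le4a\,d^{1+a/n}$. ∎

**Example 2.6. The exponent in (d).** Let $X$ be a smooth complete intersection of hypersurfaces of degree greater than $d$. Vanishing to order $m$ at $x$ imposes at most $\binom{n+m-1}n$ conditions on a space of dimension $\binom{N+d}N$. Hence $M(d)\ge c(n,a)\,d^{1+a/n}$ with $c(n,a)>0$.

**Example 2.7. Global input is needed.** Let $X$ be the closure of the graph $y_i=q_i(v)+g_i(v_1)$, $1\le i\le a$, where $n\ge a\ge4$. Take the $q_i$ to be general quadratic forms and the $g_i$ general polynomials of large degree. The second fundamental form is then a regular sequence.

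However, $1,v_1,v_1^2,g_1,\dots,g_a$ are all restrictions of quadrics, so $M(2)\ge a+2$. Thus the absence of linear syzygies does not imply $M(2)\le5$, and the local statement [L2], 4.20, needs a further hypothesis. We do not use that statement.

## §3. Osculating lines and a rank restriction

In §§3 and 4 we assume $n-b\ge3a-1$. We also assume $a\ge2$, since Theorem 4.5 is trivial for hypersurfaces.

**(3.1)** *Forms in $I_X$ with independent differentials at all points of $X_{sm}$ generate a prime ideal.*

Indeed, every component of their zero scheme meets $X$ in dimension at least $n-a>b$. So it meets $X_{sm}$, along which the scheme is smooth. The scheme is thus an irreducible, generically reduced complete intersection (compare [Fe], Lemma 3.1).

Let $Y_k$ be the scheme defined by the equations of $X$ of degree at most $k$. Consider the condition

$(S_k)$: *the minimal generators of degree at most $k$ have independent differentials along $X_{sm}$.*

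When it holds, let $\mathcal N_k$ be the normal bundle of $X_{sm}$ in $Y_k$, and let $a_k$ be its rank. Under $(S_{k-1})$ put
$$\sigma_k=a_0+\dots+a_{k-1}\le ka.$$

Barth's theorem [B] states that a smooth variety of dimension $n'$ and codimension $a$ has the rational cohomology of projective space in degrees at most $n'-a$. So on $X\cap L$ the classes $c_j(\mathcal N)$ with $j<a$ are multiples of $h^j$. The same holds for $j=a$ by the self-intersection formula. Hence
$$c_{a_k}(\mathcal N_k(-k))=e_kh^{a_k}\quad\text{on }X\cap L,$$
for a number $e_k$ independent of $L$. Our second condition is

$(T_k)$: $e_k\ne0$.

Both $(S_0)$ and $(T_0)$ hold. We use $(T_k)$ in the following form.

**(3.2)** *Under $(T_k)$, a section of $\mathcal N_k(-k)$ or of its dual has a zero on every projective variety of dimension at least $a_k$ that maps finitely to $X\cap L$.*

Assume $(S_{k-1})$. Choose local equations that include the minimal generators of degree less than $k$; the others then have degree at least $k$. For $p\in Y_{k-1}$ define the polar scheme
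$$P_k(p)=\{x\in X_{sm}:\ F_\mu(x+tp)\equiv0\bmod t^k\text{ for all }\mu\}.$$
Thus $p\in B_k(x)$ means $x\in P_{k+1}(p)$. If $(S_k)$ holds and $p\in Y_k$, the coefficients of $t^k$ define a section of $\mathcal N_k(-k)$ on $P_k(p)$ whose zero locus is $P_{k+1}(p)$.

After the coefficients that vanish identically are discarded, each of $P_k(p)$ and $B_k(x)$ is locally defined in $\mathbb P^N$ by $\sigma_k$ equations. The space
$$T_k(x,p)=\{u\in V:\ dF_\mu(x+tp)(u)\equiv0\bmod t^k\text{ for all }\mu\}$$
is the Zariski tangent space of $\hat P_k(p)$ at $x$. If $p\in B_k(x)$, it is *also* the Zariski tangent space of $\hat B_k(x)$ at $p$. We call $(x,p)$ *$k$-regular* if this space has codimension $\sigma_k$.

**Definition 3.3.** For $x\in P_k(p)$, consider the polar parts
$$\theta=\theta_1t^{-1}+\dots+\theta_kt^{-k},\qquad\theta_i\in V^*,$$
of the expressions $\sum c_\mu(t)\,dF_\mu(x+tp)$ with $c_\mu\in t^{-k}\mathbb C[t]$. Let $\mathcal M_k$ be the space of these, modulo the *trivial* elements $t^{-i}dF_\mu(x+tp)$ with $\deg F_\mu<i\le k$.

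This space does not depend on the local equations. Regarding $\theta_i$ as an element of $V^*\otimes\mathcal O(i-1)$ makes $\mathcal M_k$ a vector bundle on $P_k(p)$. The leading coefficient gives an exact sequence
$$0\to\mathcal M_{k-1}\to\mathcal M_k\xrightarrow{\ \bar\theta_k\ }\mathcal N_{k-1}^*(k)\to0,$$
so $\mathcal M_k$ has rank $\sigma_k$.

Trivial elements have residue zero, and the residues $\theta_1$ form the annihilator of $T_k(x,p)$. In the bundle of lines in $\mathcal M_k$, let
$$C_k(p)=\{(x,[\theta]):\theta_1=0\}.$$
Its image consists of the $x$ for which $(x,p)$ is not $k$-regular. Note that $C_1(p)=\emptyset$.

In the next two statements, $W$ is an irreducible variety of dimension $n+w$ with $X\subset W\subset Y_{k-1}$, and $p\in W$ is general. In particular $Y_{k-1}$ is smooth at $p$.

**Lemma 3.4.** *Assume $(S_{k-1})$ and $k\ge2$. On $C_k(p)$, the coefficient $\theta_2$ defines an element $\bar\theta_2$ of the quotient of conormal spaces $N_p^*W/N_p^*Y_{k-1}$. The locus $\bar\theta_2=0$ injects into $C_{k-1}(p)$.*

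*Proof.* Stratify by smooth varieties the set of triples $(x,p,\theta)$ with $p\in\hat W$, $x\in\hat P_k(p)$ and $\theta_1=0$. A vector tangent to a stratum satisfies $dF_\mu(x+tp)(\dot x+t\dot p)\equiv0\bmod t^k$. Taking residues,
$$\theta_2(\dot p)=-\theta_1(\dot x)=0.$$
Over a general $p$ all strata map submersively to $\hat W$. So $\theta_2$ is conormal to $W$.

The trivial element $t^{-i}dF_\mu(x+tp)$ has $\theta_2=dF_\mu(p)$ if $i=\deg F_\mu+1$, and $\theta_2=0$ otherwise. Thus $\bar\theta_2$ is well defined.

If $\bar\theta_2=0$, choose a representative with $\theta_2=0$. It is unique up to trivial elements with $i\ge\deg F_\mu+2$. So $t\theta$ is a well defined element of $\mathcal M_{k-1}$ with residue zero, and it is trivial only if $\theta$ is. ∎

**Proposition 3.5 (rank restriction).** *Assume $(S_j)$ and $(T_j)$ for $j<k$. Then*
$$\dim C_k(p)\le\sigma_k-w+b-1.$$

*Proof.* We use induction on $k$. Let $k\ge2$, and let $C$ be a component of $C_k(p)$. Both $\bar\theta_k$ and $\bar\theta_2$ are sections on $C$ of bundles of rank at most $a_{k-1}$, and both zero loci inject into $C_{k-1}(p)$. If either section has a zero, then $\dim C\le a_{k-1}+\dim C_{k-1}(p)$, which suffices.

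Otherwise $[\bar\theta_2]$ is a morphism $C\to\mathbb P^{a_{k-1}-w-1}$. On a fiber $\Gamma$, the map $\bar\theta_2$ identifies the tautological line bundle with the pullback of $\mathcal O_X(1)$. Hence $\Gamma$ is finite over $X_{sm}$, and $\bar\theta_k$ is a nowhere vanishing section of $\mathcal N^*_{k-1}(k-1)$ on it.

Cutting by $L$ and applying (3.2) gives $\dim\Gamma\le a_{k-1}+b$. So $\dim C\le2a_{k-1}-w+b-1$, and $2a_{k-1}\le\sigma_k$. ∎

**Corollary 3.6.** *Assume in addition that $N-b>2\sigma_k$. For general $x$, the cone $B_k(x)$ is a normal irreducible complete intersection of codimension $\sigma_k$.*

*Proof.* Take a component, dominating $X$, of the set of pairs $(x,p)$ with $p\in B_k(x)$ that are not $k$-regular. Its fiber over a general $x$ is a cone with vertex $x$, so the closure $W$ of its image in $\mathbb P^N$ contains $X$. By 3.5 the component has dimension at most $n+\sigma_k+b-1$.

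The nonregular locus in $B_k(x)$ thus has dimension at most $\sigma_k+b-1\le N-\sigma_k-2$. So $B_k(x)$ is a complete intersection that is smooth in codimension one. It is normal and connected, hence irreducible. ∎

## §4. Equations of low degree

**Proposition 4.1.** *If $(S_j)$ and $(T_j)$ hold for $j<k$, and $n-b>ka$, then $(S_k)$ holds.*

*Proof.* Adjoin the minimal generators of degree $k$ one at a time. Let $Y\subset Y_{k-1}$ be defined by the generators already treated, and let $F$ be the next one. By (3.1) there is $p\in Y$ with $F(p)\ne0$.

Suppose that $dF$, as a section of $\mathcal N^*_{X/Y}(k)$, has a zero on $X_{sm}$. Its zero locus then meets $L$ in dimension at least $n-a-b-1\ge(k-1)a$. Applying (3.2) for $j=1,\dots,k-1$ in turn, we find a zero $x$ lying in $P_k(p)$.

The equations of $Y$ have degree at most $k$ and vanish at $p$, so they vanish identically on $x+tp$. Near $x$, the form $F$ belongs to $I_Y+\mathfrak m_xI_X$. Hence $F(x+tp)\equiv0\bmod t^{k+1}$. This gives $F(p)=0$, a contradiction. ∎

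**Proposition 4.2.** *If $(S_k)$ holds, $(T_j)$ holds for $j<k$, and $n-b\ge2ka$, then $(T_k)$ holds.*

*Proof.* We may assume $a_k\ge1$. We have $N-b\ge2\sigma_k+a_k$, so 3.6 applies.

Let $\mathcal P$ be the unique component of $\{(x,p):p\in B_k(x)\}$ that dominates $X$. Let $W$ be the closure of its image in $\mathbb P^N$. Then $X\subset W\subset Y_k$, and $\dim W=n+w$ with $w\le a_k$.

Fix a general $(x,p)\in\mathcal P$; it is $k$-regular. Let $P$ be the component of $P_k(p)$ through $x$. Let $\Gamma\subset P$ be the component through $x$ of the fiber of $\mathcal P$ over $p$. Then
$$\dim P=N-\sigma_k,\qquad\dim\Gamma=N-\sigma_k-w.$$

*Step 1. Every $\eta\in N_p^*W$ vanishes on $P$.*

If $W=Y_k$, then $\eta$ is a combination of the linear forms $dF_\mu(p)$ with $\deg F_\mu\le k$. These are among the equations of $P_k(p)$. So assume $w<a_k$ and $\eta\neq0$.

If $y\in\Gamma$ and $(y,p)$ is $k$-regular, then near $p$ the cone $B_k(y)$ equals the fiber of $\mathcal P$ over $y$, and so lies in $W$. Hence $\eta$ annihilates $T_k(y,p)$, and is the residue of a unique $\theta\in\mathcal M_k$.

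Let $\Theta$ be the closure of the set of these points $(y,[\theta])$. It maps properly and birationally onto $\Gamma$, and on it $\theta_1\in\mathbb C\eta$. If $\theta_1$ had a zero on $\Theta$, then $C_k(p)$ would have dimension at least $N-\sigma_k-w-1$, contrary to 3.5.

So $\eta$ annihilates $T_k(y,p)$ for *every* $y\in\Gamma$. Since
$$\dim(\Gamma\cap L)=N-\sigma_k-w-b-1\ge\sigma_k,$$
the second part of Lemma 1.1 applies to the closure of $P$.

*Step 2. Initial forms.*

Take affine coordinates centered at $x$, and local equations that include the minimal generators of degree at most $k$. Denote the other $a_k$ equations by $F_\nu$. Write $F_\mu=\sum_iF_{\mu,i}$ as a sum of homogeneous parts.

By 3.6, the $F_{\mu,i}$ with $1\le i\le\min(k,\deg F_\mu)$ form a regular sequence. The linear ones define $T=T_xX$. The others generate a prime ideal $J\subset\mathbb C[T]$, defining a cone $B$ that spans $T$.

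Let $\mathcal G_m\subset\mathbb C[T]_m$ be the space of initial forms of degree $m$ on $X$ of polynomials of degree at most $k$. Put $E=\mathcal G_{k+1}/J_{k+1}$, and $J^j=\mathbb C[T]$ for $j\le0$. We claim:

**(4.3)** *$\mathcal G_m\supset(J^{m-k})_m$, the codimensions of these inclusions sum to $a_k$, and the $F_{\nu,k+1}$ span $E$.*

The polynomial ring is free over the subring generated by the regular sequence. Let $\beta$ run over a homogeneous basis, and put $\Phi_{\mu,i}=F_{\mu,1}+\dots+F_{\mu,i}$. Comparing terms of top degree, the monomials $\beta\prod\Phi_{\mu,i}^{m_{\mu,i}}$ of degree at most $k$ form a basis of the polynomials of degree at most $k$. They are of three kinds.

- Those involving a whole equation $F_\mu$ span $I_k$.
- The $a_k$ polynomials $\Phi_{\nu,k}$ restrict on $X$ to $-F_{\nu,k+1}$ plus higher terms.
- The rest have initial forms $\pm\beta\prod F_{\mu,i+1}^{m_{\mu,i}}$ on $X$, which are linearly independent. Those of degree $m$ are exactly the products with $\sum m_{\mu,i}\ge m-k$, so they form a basis of $(J^{m-k})_m$.

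Since $\sum_m\dim\mathcal G_m=\dim S^kV^*/I_k$, this proves (4.3).

*Step 3. A consequence of Step 1.*

Let $\pi:V\to T$ be a linear projection killing $x$, and put $v=\pi(p)\in B$.

**(4.4)** *Let $g\in\mathcal G_m$, where either $m\ge k+2$, or $m=k+1$ and $dg(v)=0$. Then $\partial_v^{k-1}g$ vanishes on $T_vB$.*

Choose $F\in S^kV^*$ with initial form $g$. Writing $\hat X$ locally as a graph, we find a holomorphic function $R$ near $x\in V$ that agrees with $F$ on $\hat X$ and has initial term $g\circ\pi$.

For $(y,q)\in\mathcal P$ near $(x,p)$ we have $k!\,F(q)=\partial_q^kR(y)$. By hypothesis the right side has zero differential at $(x,p)$. So $\eta=dF(p)$ is conormal to $W$.

For $y\in P$ near $x$ we have $(k-1)!\,\eta(y)=\partial_p^{k-1}R(y)$, and this is zero by Step 1. The term of degree $m-k+1$ of $\partial_p^{k-1}R$ therefore vanishes on $T_k(x,p)$. That space projects onto $T_vB$, which proves (4.4).

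*Step 4. No nonzero $g\in E$ is critical at $v$ as a function on $B$.*

Suppose $g$ is critical at $v$. Since $J$ is generated in degrees at most $k$, we can choose a representative with $dg(v)=0$. By (4.4), the Hessian of $g|_B$ at $v$ is zero.

As $v$ is general, the image of the evaluation map $B\to E^*$ has zero second fundamental form. Its closure is a cone that spans $E^*$, so it is all of $E^*$. The map is therefore a submersion at $v$, and $g=0$.

*Step 5. $\dim E=a_k$.*

Let $g\in\mathcal G_{k+2}$. Evaluating (4.4) at $v\in T_vB$ gives $g(v)=0$, so $g\in J$. By (2.1), $u\mapsto\partial_ug$ induces a linear map $\lambda:T\to E$. For $u\in T_vB$, Euler's formula gives
$$\partial_u\partial_vg(v)=(k+1)\,\partial_ug(v)=0.$$
Thus $\lambda(v)$ is critical at $v$, and Step 4 shows $\lambda(v)=0$. Since $B$ spans $T$, we get $\lambda=0$. So $g$ vanishes to order two along $B$.

The powers of a prime complete intersection ideal equal its symbolic powers, so $g\in J^2$. Now induct on $m>k+2$. By (2.1), the derivatives of any $g\in\mathcal G_m$ lie in $J^{m-k-1}$. By Euler's formula $g\in J$, and hence $g\in J^{m-k}$.

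The inclusions in (4.3) are thus equalities for all $m\neq k+1$, and $\dim E=a_k$.

*Step 6. Conclusion.*

By (4.3) and Steps 4 and 5, the $a_k$ functions $F_{\nu,k+1}$ have independent differentials on $B$ at $v$. That is, $(x,p)$ is $(k+1)$-regular. Since $\Gamma\subset P_{k+1}(p)$, we get $\dim\Gamma\le N-\sigma_k-a_k$. So $w=a_k$ and $W=Y_k$.

Lemma 3.4 now injects all of $C_{k+1}(p)$ into $C_k(p)$, which by 3.5 has dimension less than $\sigma_k+b$. Every component of $P_{k+1}(p)$ has dimension at least $N-\sigma_{k+1}\ge\sigma_k+b$. So each contains a $(k+1)$-regular point, and has dimension exactly $N-\sigma_{k+1}$.

On $P\cap L$ we therefore have a section of $\mathcal N_k(-k)$ whose zero locus has codimension exactly $a_k$. This locus contains $\Gamma\cap L$, so it is nonempty. Hence $e_k>0$. ∎

**Theorem 4.5.** *If $n-b\ge\max(3a-1,\,2(d-1)a)$, then $(S_d)$ holds. In particular $Y_d$ is an integral complete intersection, smooth along $X_{sm}$.*

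*Proof.* Since $a\ge2$, the hypothesis implies $n-b>da$. Apply 4.1 and 4.2 alternately, obtaining $(S_1),(T_1),\dots,(T_{d-1}),(S_d)$. Then use (3.1). ∎

**Corollary 4.6.** *Let $d\ge2$ and $n-b\ge\max(d+1,\,2d-2)\,a$. Let $F$ be a form of degree $d$ osculating to order $2d$ at a general point $x$. Then $F\in I_d$. If $F$ is singular at $x$, then $F\in I_{d-1}\cdot V^*$. In other words, $(CI)_d^{2d}$ holds.*

*Proof.* The first assertion is 2.4(a). Write $F=\sum A_iF_i$ in terms of minimal generators. If $dF(x)=0$, then 4.5 gives $A_i(x)=0$ for all $i$. So no generator of degree $d$ occurs. ∎

**Corollary 4.7.** *Let $n-b\ge\max(3a-1,\,2(d-1)a)$. Suppose the hypersurfaces of degree at most $d$ containing $X$ cut out a set of dimension at most $n+1$ near a general point of $X$. Then $X$ is a complete intersection.*

*Proof.* By 4.5, either $X=Y_d$, or $X$ is a divisor in the integral complete intersection $Y_d$.

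In the second case, the singular locus of $Y_d$ misses $X_{sm}$, so it has dimension at most $a+b$. Its codimension in $Y_d$ is at least $n+1-a-b\ge2a\ge4$. By Grothendieck's theorem ([G], XI, 3.14), a complete intersection local ring that is regular in codimension three is factorial. Applied at the vertex of $\hat Y_d$, this shows that a single form generates the ideal of $X$ in $Y_d$. ∎
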